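\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{On total influence, coupling independence and Hurwitz stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that bounded total influence does not imply coupling independence on the discrete cube, and that for total influence at most one the worst loss is exactly of order $\ln n$. As a consequence, Anari's parity covering conjecture for Hurwitz stable measures holds, in Wasserstein distance, up to a logarithmic factor.
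\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a random vector of $\{0,1\}^n$ with law $\mu$, and call a coordinate $i$ free if $X_i$ is not almost surely constant. For such an $i$, write $\mu^{i,0}$ and $\mu^{i,1}$ for the laws of $X$ given $X_i=0$ and given $X_i=1$. The effect of one coordinate on the whole vector is commonly measured by one of the two numbers
\[
\K(\mu):=\max_{i \text{ free}} W_1(\mu^{i,0},\mu^{i,1}),
\qquad
\I(\mu):=\max_{i\text{ free}}\sum_{j\neq i}\big|\E[X_j|X_i=1]-\E[X_j|X_i=0]\big|,
\]
where $W_1$ is the Wasserstein distance built on the Hamming metric. The second number is the total influence of $\mu$. A bound on it that survives conditioning is the $\ell_\infty$ form of the spectral independence of Anari, Liu and Oveis Gharan \cite{ALO}. The same type of bound on $\K$ is known as coupling independence \cite{CZ}. It has been used to establish spectral independence \cite{Blanca,Liu} and to design deterministic counting algorithms \cite{CFGZZ}. Testing $W_1$ against linear functions gives $1+\I(\mu)\le \K(\mu)$.

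This paper is about the reverse direction: how far can the two conditional laws be from each other when their mean vectors are close? The question has a complete answer for strongly Rayleigh measures \cite{BBL}. These satisfy the stochastic covering property \cite{FM,PP}, which gives $\K(\mu)\le 2$. Anari \cite{Anari} recently proved a parity analogue of this property for skew-determinantal measures, and proposed to extend it to Hurwitz stable measures, that is, to those whose generating polynomial
\[
g_\mu(z)=\sum_{x}\mu(x)\prod_{j=1}^n z_j^{x_j}
\]
has no zero with $\mathrm{Re}\,z_j>0$ for all $j$. His parity covering conjecture \cite[Conjecture 30]{Anari} predicts that if such a measure lives on one parity class, then $\mu^{i,0}$ and $\mu^{i,1}$ can be coupled at Hamming distance two. Two distinct points of the same parity are at distance at least two, so this amounts to
\begin{equation}\label{eq:conj}
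\K(\mu)\le 2.
\end{equation}
On the side of influences, Hurwitz stability is known to give $\I^*(\mu)\le 1$ \cite{AASV}, where $\I^*(\mu)$ is the supremum of $\I$ over all measures obtained from $\mu$ by applying an external field and fixing some coordinates.

Our main result (Theorem \ref{thm:main}) determines the order of the best bound on $\K$ that this information implies. On the one hand,
\begin{equation}\label{eq:upper-intro}
\I^*(\mu)\le 1\qquad\Longrightarrow\qquad \K(\mu)\le 2+2\ln n .
\end{equation}
On the other hand, for every $\delta\in(0,1]$ and every $n\geq 2$, there is a measure $\mu$ on $\{0,1\}^n$ such that
\begin{equation}\label{eq:lower-intro}
\I^*(\mu)\le \delta\qquad\text{and}\qquad \K(\mu)\ge c\,\delta^3\ln n,
\end{equation}
with $c>0$ universal. Thus no positive bound on the total influence, however small, implies coupling independence with a dimension free constant, even when it holds under all external fields.

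By \eqref{eq:upper-intro}, inequality \eqref{eq:conj} holds up to the factor $1+\ln n$ for every Hurwitz stable measure, with or without the parity assumption. We neither prove nor disprove \eqref{eq:conj} itself. The measures in \eqref{eq:lower-intro} are not claimed to be stable. They show that the logarithm cannot be removed by using the influence bound alone.

The earlier bounds known to us in this generality are powers of $n$. Eldan and Shamir \cite{ES} proved that, when the covariance matrix is bounded under all external fields, $1$-Lipschitz functions have variance $O(n^{2-\gamma})$ for some $\gamma>0$. By the Cauchy--Schwarz inequality this gives $\K(\mu)=O(n^{1-\gamma/2})$. Even a variance bound of the best possible order $n$ would lead in this way only to $O(\sqrt n)$.

The proof of \eqref{eq:upper-intro} takes place on the dual side of the transport problem. We fix a Lipschitz function $f$ and reveal the coordinates one at a time, in an order that depends on $f$. This idea goes back to Feder and Mihail \cite{FM}, who use homogeneity to find a coordinate that can be revealed at no cost. Here there may be no such coordinate. We show instead that some coordinate always has a cost controlled by the drop it causes in the logarithm of the total variance. For \eqref{eq:lower-intro}, we place a multiplicative cascade on the number of ones, and let the last coordinate displace a little mass at every scale. An external field sees essentially one scale at a time, whereas the transport costs of the different scales add up.

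Section \ref{sec:prelim} sets the notation and recalls how stability controls influences. Section \ref{sec:mono} proves a correlation inequality for monotone functions. Theorem \ref{thm:main} is stated in Section \ref{sec:main}, where the upper bound is proved. Section \ref{sec:fields} draws the consequences for transport between external fields, and Section \ref{sec:cascade} constructs the measures in \eqref{eq:lower-intro}.

\section{Pinnings, influences and stable polynomials}\label{sec:prelim}
The material of this section is known. Throughout, $[n]=\{1,\ldots,n\}$, $\N=\{0,1,\ldots\}$, and a maximum over an empty set is $0$. The word Lipschitz refers to the Hamming distance $d(x,y)=\sum_j|x_j-y_j|$.

\subsection*{Dual formulation.}
The distance $W_1(\nu,\nu')$ is the minimum of $\E\, d(Y,Y')$ over all couplings of $Y\sim\nu$ and $Y'\sim\nu'$. By the Kantorovich--Rubinstein theorem, it is also the maximum of $\int f\,\ud\nu'-\int f\,\ud\nu$ over $1$-Lipschitz functions $f$. For a free coordinate $i$ and any function $f$, one has $\Cov(f,X_i)=\Var(X_i)\big(\int f\,\ud\mu^{i,1}-\int f\,\ud\mu^{i,0}\big)$, where we write $f$ for $f(X)$. Hence
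\begin{equation}\label{eq:dual}
W_1(\mu^{i,0},\mu^{i,1})=\max_{f\ 1\text{-Lipschitz}}\frac{\Cov(f,X_i)}{\Var(X_i)},
\qquad
\I(\mu)=\max_{i\text{ free}}\sum_{j\ne i}\frac{|\Cov(X_i,X_j)|}{\Var(X_i)}.
\end{equation}
Since every function of $X_j$ is affine, the law of total covariance reads, for a free coordinate $j$,
\begin{equation}\label{eq:totalcov}
\Cov(f,h)=\E\big[\Cov(f,h\,|\,X_j)\big]+\frac{\Cov(f,X_j)\Cov(h,X_j)}{\Var(X_j)}.
\end{equation}

\subsection*{Pinnings and external fields.}
A pinning of $\mu$ is the law of $X$ conditioned on an event of positive probability of the form $\{X_j=x_j \text{ for all } j\in J\}$, where $J\subset[n]$ may be empty. For $\theta\in\R^n$, we let $\mu_\theta$ be the probability measure proportional to $e^{\theta\cdot x}\mu(x)$. We set
\[
\I^*(\mu):=\sup\{\I(\nu) : \nu \text{ is a pinning of } \mu_\theta \text{ for some }\theta\in\R^n\},
\]
so that $\I^*(\mu_\theta)=\I^*(\mu)$. We say that $\mu$ is \emph{diagonally dominant} if $\I(\nu)\le 1$ for all pinnings $\nu$ of $\mu$. By \eqref{eq:dual}, this means that under every pinning
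\begin{equation}\label{eq:dd}
\sum_{j\neq i}|\Cov(X_i,X_j)|\le\Var(X_i),\qquad i\in[n].
\end{equation}
This property passes to pinnings, and is unaffected when some of the $X_j$ are replaced by $1-X_j$. The condition $\I^*(\mu)\le1$ says that all the measures $\mu_\theta$ are diagonally dominant.

\subsection*{Hurwitz stable measures.}
The next lemma is the half-plane case of the influence bound of Alimohammadi, Anari, Shiragur and Vuong \cite{AASV} for sector stable polynomials. We give the argument because the exact constant is essential below.

\begin{lemma}\label{lem:schwarz}
If $\mu$ is Hurwitz stable, then $\I^*(\mu)\le 1$.
\end{lemma}
\begin{proof}
An external field rescales the variables of $g_\mu$ by positive factors, so it preserves stability. A pinning is a limit of external fields, so it preserves stability by Hurwitz's theorem. It is therefore enough to show that $\I(\mu)\le1$.

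Let $i$ be free and write $g_\mu=g_0+z_ig_1$, where $g_0,g_1$ do not depend on $z_i$. Both polynomials come from pinnings, and hence are stable. For $j\ne i$, choose $s_j\in\{-1,1\}$ with $s_j\Cov(X_i,X_j)\ge0$. For $\mathrm{Re}\,\zeta>0$, let $R(\zeta)$ be the value of $g_1/g_0$ at the point $z_j=\zeta^{s_j}$, $j\ne i$, whose coordinates have positive real part. If $\mathrm{Re}\,R(\zeta)$ were negative, the choice $z_i=-1/R(\zeta)$ would contradict the stability of $g_\mu$. So $R$ is holomorphic with nonnegative real part on the right half-plane, and $R(1)>0$. The Schwarz--Pick lemma gives $|R'(1)|\le R(1)$, while
\[
\frac{R'(1)}{R(1)}=\sum_{j\neq i}s_j\big(\E[X_j|X_i=1]-\E[X_j|X_i=0]\big)=\sum_{j\ne i}\frac{|\Cov(X_i,X_j)|}{\Var(X_i)}. \qedhere
\]
\end{proof}

\section{Diagonal dominance and monotone functions}\label{sec:mono}
In this section we bound the sum over all coordinates of the covariances that appear in \eqref{eq:dual}. For $s\in\{-1,1\}^n$, we write $x\preceq_s y$ when $s_jx_j\le s_jy_j$ for all $j$. The proof of the following result adapts the induction of \cite{FM}.

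\begin{proposition}\label{prop:mono}
Let $\mu$ be diagonally dominant and $s\in\{-1,1\}^n$. If $f$ is nondecreasing for $\preceq_s$, then $\Cov(f,s\cdot X)\ge0$.
\end{proposition}
\begin{proof}
After flipping some coordinates, we may assume that $s=(1,\ldots,1)$. Put $S=\sum_jX_j$ and $\beta=\Cov(f,S)$. If the support of $\mu$ is totally ordered, then $\beta\ge0$, because $(f(x)-f(y))(S(x)-S(y))\ge0$ for all $x,y$ in the support. We argue by induction on the number $m$ of free coordinates. The previous observation covers $m\le1$.

Let $m\ge2$ and suppose that $\beta<0$. For a free coordinate $j$, set $b_j=\Cov(f,X_j)$ and $\rho_j=\Cov(S,X_j)/\Var(X_j)$. By \eqref{eq:dd}, $0\le\rho_j\le2$. Formula \eqref{eq:totalcov} and the induction hypothesis give $\beta\ge\rho_jb_j$. It follows that $b_j<0$, and then that
\begin{equation}\label{eq:chain}
2b_j\le\rho_jb_j\le\beta .
\end{equation}
The numbers $b_j$ add up to $\beta$. Summing \eqref{eq:chain} thus gives $2\beta\le m\beta$, which forces $m=2$ and equality everywhere in \eqref{eq:chain}. If $j,l$ are the two free coordinates, we get $\rho_j=\rho_l=2$, that is, $\Cov(X_j,X_l)=\Var(X_j)=\Var(X_l)$. So $X_j-X_l$ is constant, and since both coordinates are free, $X_j=X_l$ almost surely. The support is then totally ordered, which contradicts $\beta<0$.
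\end{proof}

\begin{corollary}\label{cor:sum}
If $\mu$ is diagonally dominant and $f$ is $1$-Lipschitz, then
\[
\sum_{j=1}^n|\Cov(f,X_j)|\le 2\sum_{j=1}^n\Var(X_j).
\]
\end{corollary}
\begin{proof}
Choose $s\in\{-1,1\}^n$ so that the left-hand side equals $\Cov(f,s\cdot X)$. The function $x\mapsto s\cdot x-f(x)$ is nondecreasing for $\preceq_s$. By Proposition \ref{prop:mono}, $\Cov(f,s\cdot X)\le\Var(s\cdot X)$, and the latter is at most $2\sum_j\Var(X_j)$ by \eqref{eq:dd}.
\end{proof}

In view of \eqref{eq:dual}, the conjectured bound \eqref{eq:conj} asks that this inequality hold term by term. Corollary \ref{cor:sum} is its summed form, with the same constant.

\section{A logarithmic bound for the coupling cost}\label{sec:main}
We now pass from the sum to a single term.

\begin{theorem}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item If $\mu$ is a diagonally dominant probability measure on $\{0,1\}^n$ and $i$ is free, then
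\[
W_1(\mu^{i,0},\mu^{i,1})\le 2+2\ln\frac{\sum_{j=1}^n\Var(X_j)}{\Var(X_i)}.
\]
\item If $\I^*(\mu)\le1$, and in particular if $\mu$ is Hurwitz stable, then $\K(\mu)\le 2+2\ln n$.
\item There is a universal constant $c>0$ such that, for every $\delta\in(0,1]$, some probability measure $\mu$ with full support on $\{0,1\}^n$ satisfies $\I^*(\mu)\le\delta$ and $\K(\mu)\ge c\,\delta^3\ln n$.
\end{enumerate}
\end{theorem}

Item $(iii)$ is proved in Section \ref{sec:cascade}. The first two items come from an estimate for partial sums. For $0\le D\le V$, define
\[
\Psi(D,V)=2D+2D\ln\frac VD\quad\text{if } D>0,\qquad \Psi(0,V)=0 .
\]
On this cone, $\Psi$ is continuous and concave. It is nondecreasing in each variable, since $\partial_D\Psi=2\ln(V/D)$ and $\partial_V\Psi=2D/V$.

\begin{proposition}\label{prop:partial}
Let $\mu$ be diagonally dominant, $f$ be $1$-Lipschitz and $J\subset[n]$. With $D=\sum_{i\in J}\Var(X_i)$ and $V=\sum_{i=1}^n\Var(X_i)$, one has
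\[
\sum_{i\in J}|\Cov(f,X_i)|\le\Psi(D,V).
\]
\end{proposition}
\begin{proof}
Denote the left-hand side by $B$, and choose signs $s_i$ such that $B=\Cov(f,h)$ with $h=\sum_{i\in J}s_iX_i$. Let $T$ be the set of free coordinates outside $J$. We use induction on $|T|$. If $D=0$, then $B=0$. If $T$ is empty, then $D=V$ and the claim is Corollary \ref{cor:sum}. So let $D>0$ and $T\ne\emptyset$, and suppose that
\begin{equation}\label{eq:contra}
B>\Psi(D,V).
\end{equation}

Fix $j\in T$ and write $v_j=\Var(X_j)$, $b_j=\Cov(f,X_j)$ and $c_j=\Cov(h,X_j)$. Let $D'$ and $V'$ be the random values taken by $D$ and $V$ for the law of $X$ given $X_j$. Conditioning does not increase variances on average, and it cancels the variance of $X_j$. Hence $\E D'\le D$ and $\E V'\le V-v_j$. Note also that $D\le V-v_j$. The induction hypothesis, Jensen's inequality and the monotonicity of $\Psi$ give
\[
\E\big[\Cov(f,h\,|\,X_j)\big]\le\E\,\Psi(D',V')\le\Psi(\E D',\E V')\le\Psi(D,V-v_j)\le\Psi(D,V)-\frac{2Dv_j}{V}.
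\]
Comparing with \eqref{eq:totalcov} and \eqref{eq:contra}, we obtain
\[
|b_j|\,|c_j|\ge\frac{2D}{V}\,v_j^2,\qquad j\in T.
\]
Take square roots, sum over $j\in T$, and use $\sum_{j\in T}v_j=V-D$. The Cauchy--Schwarz inequality yields
\[
\frac{2D}{V}(V-D)^2\le\Big(\sum_{j\in T}|c_j|\Big)\Big(\sum_{j\in T}|b_j|\Big).
\]
The first factor is at most $\sum_{i\in J}\sum_{j\ne i}|\Cov(X_i,X_j)|\le D$, by \eqref{eq:dd}. The second is at most $2V-B$, by Corollary \ref{cor:sum}. Using \eqref{eq:contra} once more, we arrive at
\[
\frac{(V-D)^2}{V}<V-D-D\ln\frac VD .
\]
This is equivalent to $\ln(V/D)<1-D/V$, which is false.
\end{proof}

\begin{proof}[Proof of Items $(i)$ and $(ii)$ of Theorem \ref{thm:main}]
Item $(i)$ follows from \eqref{eq:dual} and Proposition \ref{prop:partial} with $J=\{i\}$.

Assume next that $\I^*(\mu)\le 1$, and let $i$ be free. An external field acting only on the coordinate $i$ changes neither $\mu^{i,0}$ nor $\mu^{i,1}$. Choose it so that $\Var(X_i)=1/4$. The resulting measure is diagonally dominant and has $\sum_j\Var(X_j)\le n/4$, so Item $(i)$ gives $W_1(\mu^{i,0},\mu^{i,1})\le 2+2\ln n$. The statement on Hurwitz stable measures follows from Lemma \ref{lem:schwarz}.
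\end{proof}

\begin{remark}
If $g_\mu$ has degree $k\ge1$, then $\sum_j\Var(X_j)\le\sum_j\E X_j\le k$ under every external field. In Item $(ii)$, the same proof therefore gives $\K(\mu)\le2+2\ln(4k)$, whatever the value of $n$.
\end{remark}

\section{Transport between external fields}\label{sec:fields}
The same estimates apply when several coordinates are perturbed at once. The logarithm disappears when the perturbation is evenly spread.

\begin{corollary}
Assume that $\I^*(\mu)\le1$, and let $\theta\in\R^n$.
\begin{enumerate}
\item For $s\in\{-1,1\}^n$ and $t\ge0$, there is a coupling of $Y\sim\mu_\theta$ and $Y'\sim\mu_{\theta+ts}$ such that $Y\preceq_sY'$ almost surely.
\item For every nonzero $u\in\R^n$,
\[
W_1(\mu_\theta,\mu_{\theta+u})\le\frac{\|u\|_1}{2}\left(1+\ln\frac{n\|u\|_\infty}{\|u\|_1}\right).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
The derivative of $t\mapsto\int f\,\ud\mu_{\theta+tu}$ is $\Cov(f,u\cdot X)$, computed under $\mu_{\theta+tu}$. When $u=s$ and $f$ is nondecreasing for $\preceq_s$, it is nonnegative by Proposition \ref{prop:mono}. So $\mu_{\theta+ts}$ stochastically dominates $\mu_\theta$ for $\preceq_s$, which by Strassen's theorem \cite{Strassen} is equivalent to $(i)$.

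For $(ii)$, let $f$ be $1$-Lipschitz and $J_r=\{i:|u_i|>r\}$. Proposition \ref{prop:partial}, followed by the monotonicity and the concavity of $\Psi$, gives
\[
\Cov(f,u\cdot X)\le\int_0^{\|u\|_\infty}\sum_{i\in J_r}|\Cov(f,X_i)|\,\ud r
\le\int_0^{\|u\|_\infty}\Psi\Big(\frac{|J_r|}4,\frac n4\Big)\ud r
\le\|u\|_\infty\Psi\Big(\frac{\|u\|_1}{4\|u\|_\infty},\frac n4\Big).
\]
The last expression is the announced bound. It remains to integrate over $t\in[0,1]$ and to maximize over $f$.
\end{proof}

\section{Measures built from a multiplicative cascade}\label{sec:cascade}
This section proves Item $(iii)$ of Theorem \ref{thm:main}. The letters $C$ and $c$ denote positive universal constants that may change from line to line. For a function $H$ on $\N$, we write $\nabla H(t)=H(t+1)-H(t)$.

\subsection{The cascade and its martingale transforms}
We use a four-adic construction of the kind introduced by Kahane \cite{Kahane}. Fix an integer $L\ge1$ and $\varepsilon\in(0,1/6]$, and put $N=4^L$. Let $d_l(t)$ be the coefficient of $4^l$ in the base four expansion of $t\in\N$. For $l<L$, let $g_l(t)$ be equal to $0,1,-1,0$ when $d_l(t)$ is equal to $0,1,2,3$ respectively. For $l\ge L$, let $g_l=0$. Given signs $\eta=(\eta_l)$, define
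\[
a_k=\prod_{l\ge k}(1+\varepsilon g_l),\qquad F^\eta_k=\sum_{l\ge k}\eta_l\,a_{l+1}\,g_l,\qquad a=a_0,\qquad F^\eta=F_0^\eta .
\]
By a $k$-block we mean a set $\{4^kq,\ldots,4^k(q+1)-1\}$ with $q\in\N$. The functions $a_k$ and $F_k^\eta$ are constant on $k$-blocks, where they equal the averages of $a$ and $F^\eta$. All these functions are $N$-periodic. Writing $\langle\,\cdot\,\rangle$ for the average over a period, we have $\langle a\rangle=1$ and $\langle F^\eta\rangle=0$. When all the signs are $+1$, the sum telescopes:
\begin{equation}\label{eq:telescope}
a=1+\varepsilon F^{(+1,\ldots,+1)} .
\end{equation}

\begin{lemma}\label{lem:neighbour}
If $t$ and $t'$ lie in adjacent $k$-blocks, then $a_k(t')\le2a_k(t)$ and $|F^\eta_k(t')-F^\eta_k(t)|\le3a_k(t)$.
\end{lemma}
\begin{proof}
There is $l\ge k$ such that $t$ and $t'$ have the same digits in positions larger than $l$, while their digits in positions $k,\ldots,l-1$ all belong to $\{0,3\}$. So $g_k,\ldots,g_{l-1}$ vanish at both points, and $a_{l+1}(t)=a_{l+1}(t')$. Consequently $a_k=(1+\varepsilon g_l)a_{l+1}$ at both points, and $|F^\eta_k(t')-F^\eta_k(t)|\le2a_{l+1}(t)$. The two bounds follow from $\varepsilon\le1/6$.
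\end{proof}

The next lemma rests on the classical converse to Doob's $L\log L$ inequality, due to Gundy \cite{Gundy} (see also Stein \cite{Stein}). Its short proof is reproduced in our case.

\begin{lemma}\label{lem:large}
There are signs $\eta$ such that $\langle|F^\eta|\rangle\ge\varepsilon^2L/16$.
\end{lemma}
\begin{proof}
Let $t$ be uniform on $\{0,\ldots,N-1\}$. Its digits are independent, so $a_L=1,a_{L-1},\ldots,a_0=a$ is a martingale. Let $a^*$ be its maximum. At the first time the martingale exceeds a level $\lambda\ge1$, it is at most $2\lambda$. Optional stopping gives $\E[a\,\mathbf 1_{\{a^*>\lambda\}}]\le2\lambda\,\PP(a^*>\lambda)$, and therefore
\[
\E[a^*-1]=\int_1^\infty\PP(a^*>\lambda)\,\ud\lambda\ge\frac12\E[a\ln a^*]\ge\frac12\E[a\ln a].
\]
By independence,
\[
\E[a\ln a]=\frac L4\big((1+\varepsilon)\ln(1+\varepsilon)+(1-\varepsilon)\ln(1-\varepsilon)\big)\ge\frac{\varepsilon^2L}4 .
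\]
If $a^*>1$, the maximum is first reached at an index $l$ with $g_l=1$ and $a_{l+1}\ge a^*/2$. In all cases, $\max_la_{l+1}|g_l|\ge(a^*-1)/2$. For fixed $t$ and uniformly random signs, Jensen's inequality shows that the mean of $|F^\eta(t)|$ is at least $\max_la_{l+1}(t)|g_l(t)|$. The mean of $\langle|F^\eta|\rangle$ over $\eta$ is thus at least $\varepsilon^2L/16$.
\end{proof}

Although $F^\eta$ can be large, its increments become small after averaging, uniformly in $L$.

\begin{lemma}\label{lem:window}
Let $Z$ be a finite sum of independent Bernoulli variables with parameters in $[0,1]$. For all signs $\eta$ and $r\in\{1,2\}$,
\[
\big|\E\,\nabla^rF^\eta(Z)\big|\le C\,(1+\Var Z)^{-r/2}\;\E\,a(Z).
\]
\end{lemma}
\begin{proof}
We drop the superscript $\eta$. Let $\sigma_1,\sigma_2,\ldots$ be independent uniform signs and $Z_m=\sum_{j\le m}(1+\sigma_j)/2$. We first show that, for all $y,m\in\N$,
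\begin{equation}\label{eq:fair}
\big|\E\,\nabla^rF(y+Z_m)\big|\le C(1+m)^{-r/2}\,\E\,a(y+Z_m).
\end{equation}
Let $\ell=4^k$ be such that $\ell\le\sqrt{m+1}<4\ell$, and set $t_0=y+\lfloor m/2\rfloor$ and $\alpha=a_k(t_0)$. Every $t$ in the $k$-block of $t_0$ satisfies $|t-t_0|\le\ell-1\le\lfloor m/2\rfloor$. By Stirling's formula, $\PP(y+Z_m=t)\ge c/\ell$ for these $t$. The sum of $a$ over this block is $\ell\alpha$, so
\begin{equation}\label{eq:alpha}
\E\,a(y+Z_m)\ge c\,\alpha .
\end{equation}

Next, write $F=F_k(t_0)+H_1+\ell\,\nabla H_2$, where
\[
H_1(t)=F_k(t)-F_k(t_0),\qquad H_2(t)=\frac1\ell\sum_{0\le s<t}\ \sum_{l<k}\eta_l\,a_{l+1}(s)g_l(s).
\]
The function $a_{l+1}g_l$ has sum zero on each $(l+1)$-block. Its sum over $0\le s<t$ is therefore at most $4^la_{l+1}(t)\le4^l2^{k-l-1}a_k(t)$ in absolute value. Summing over $l<k$ gives $|H_2|\le a_k$. The $k$-block of $t$ is at most $1+|t-t_0|/\ell$ blocks away from that of $t_0$, so repeated use of Lemma \ref{lem:neighbour} yields
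\begin{equation}\label{eq:growth}
\max\big(|H_1(t)|,|H_2(t)|\big)\le6\alpha\,2^{|t-t_0|/\ell},\qquad t\in\N .
\end{equation}
For $q\in\{1,2,3\}$ and any function $H$,
\[
\E\,\nabla^qH(y+Z_m)=2^q\,\E\big[\sigma_1\cdots\sigma_q\,H(y+Z_{m+q})\big].
\]
By symmetry, the right-hand side is unchanged if $\sigma_1\cdots\sigma_q$ is replaced by any other product of $q$ distinct signs among $\sigma_1,\ldots,\sigma_{m+q}$. These products are orthonormal. For $H\in\{H_1,H_2\}$, Bessel's inequality thus gives
\[
\big|\E\,\nabla^qH(y+Z_m)\big|\le2^q\binom{m+q}{q}^{-1/2}\big(\E\,H(y+Z_{m+q})^2\big)^{1/2}\le C\alpha\,(1+m)^{-q/2}.
\]
The last step uses \eqref{eq:growth}, the inequality $\ell>\sqrt{m+1}/4$, and the bound $\E\,e^{\lambda(Z_p-p/2)}\le e^{\lambda^2p/8}$ for $\lambda\in\R$. Take $q=r$ for $H_1$ and $q=r+1$ for $H_2$. Together with $\ell\le\sqrt{m+1}$ and \eqref{eq:alpha}, this proves \eqref{eq:fair}.

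For the general case we use the standard extraction of fair coins. Let $p_j$ be the parameters of the summands of $Z$, and $\pi_j=2\min(p_j,1-p_j)$, so that $\sum_j\pi_j\ge2\Var Z$. Independently for each $j$, declare $j$ fair with probability $\pi_j$. If $j$ is fair, the $j$-th summand is a fair coin, and otherwise it takes its more likely value. This produces the law of $Z$. Let $M$ be the number of fair indices. Applying \eqref{eq:fair} conditionally on the set of fair indices, we get
\begin{equation}\label{eq:mixture}
\big|\E\,\nabla^rF(Z)\big|\le C\,\E\big[(1+M)^{-r/2}a(Z)\big].
\end{equation}
Let $Z^{(j)}$ and $M^{(j)}$ be the values of $Z$ and $M$ when the index $j$ is omitted. By Lemma \ref{lem:neighbour} with $k=0$, the ratio $a(Z)/a(Z^{(j)})$ lies in $[1/2,2]$. Hence
\[
\pi_j\,\E\Big[\frac{a(Z)}{1+M}\Big]\le2\pi_j\,\E\Big[\frac{a(Z^{(j)})}{1+M^{(j)}}\Big]
=2\,\E\Big[\mathbf 1_{\{j\text{ fair}\}}\frac{a(Z^{(j)})}{M}\Big]
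\le4\,\E\Big[\mathbf 1_{\{j\text{ fair}\}}\frac{a(Z)}{M}\Big].
\]
Summing over $j$, we obtain $(1+\Var Z)\,\E[a(Z)/(1+M)]\le3\,\E\,a(Z)$. With \eqref{eq:mixture}, this settles the case $r=2$. The case $r=1$ follows in the same way after an application of the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The measure and its influences}
Let $\Phi=F^\eta$, with the signs given by Lemma \ref{lem:large}. For $x\in\{0,1\}^n$, put $S(x)=x_1+\cdots+x_{n-1}$ and
\begin{equation}\label{eq:measure}
w(x)=a(S(x))+\varepsilon\,x_n\,\nabla\Phi(S(x)).
\end{equation}
Lemma \ref{lem:neighbour} gives $|\nabla\Phi|\le3a$, so that $\frac12a(S)\le w\le\frac32a(S)$. In particular $w$ is positive, and flipping one coordinate changes it by a factor at most $6$. Let $\mu$ be the probability measure proportional to $w$.

\begin{proposition}\label{prop:influence}
There is a universal constant $C_0\ge6$ such that $\I^*(\mu)\le C_0\varepsilon$, for all $L$ and $n$.
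\end{proposition}
\begin{proof}
Any pinning $\nu$ of any $\mu_\theta$ has density $w/W$ with respect to a product of Bernoulli laws with parameters $p_1,\ldots,p_n\in[0,1]$. In this proof $\E$ refers to that product measure, so that $W=\E\,w$. Put $\tau_j=p_j(1-p_j)$ and $v=\tau_1+\cdots+\tau_{n-1}$.

Let $i\ne j$ be free coordinates, and $W_{st}=\E[w\,|\,X_i=s,X_j=t]$ for $s,t\in\{0,1\}$. These four numbers lie in $[W/36,36W]$, and $\Var_\nu(X_i)\ge c\,\tau_i$. Setting
\[
\Delta_i=W_{10}-W_{00},\qquad\Delta_j=W_{01}-W_{00},\qquad\Delta_{ij}=W_{11}-W_{10}-W_{01}+W_{00},
\]
we have
\begin{equation}\label{eq:covformula}
\Cov_\nu(X_i,X_j)=\frac{\tau_i\tau_j}{W^2}\,(W_{00}W_{11}-W_{10}W_{01})=\frac{\tau_i\tau_j}{W^2}\,(W_{00}\Delta_{ij}-\Delta_i\Delta_j).
\end{equation}
Let $Z$ be the sum of the $X_l$ over $l\in[n-1]\setminus\{i,j\}$. Then $1+\Var Z\ge(1+v)/2$, and both $\E\,a(Z)$ and $\E\,a(Z+1)$ are at most $CW$. If $i,j<n$, then
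\[
\Delta_i=\Delta_j=\E\big[(\nabla a+\varepsilon p_n\nabla^2\Phi)(Z)\big],\qquad
\Delta_{ij}=\E\big[(\nabla^2a+\varepsilon p_n\nabla^3\Phi)(Z)\big].
\]
If one of the two indices is $n$, say $i=n$, then
\[
\Delta_i=\varepsilon\,\E\,\nabla\Phi(Z),\qquad\Delta_j=\E\,\nabla a(Z),\qquad\Delta_{ij}=\varepsilon\,\E\,\nabla^2\Phi(Z).
\]
We apply Lemma \ref{lem:window} to each term. For the terms containing $a$ we use \eqref{eq:telescope}. For the third difference we write $\nabla^3\Phi(Z)=\nabla^2\Phi(Z+1)-\nabla^2\Phi(Z)$ and note that $Z+1$ is also a sum of independent Bernoulli variables. In both cases,
\[
|\Delta_i|,|\Delta_j|\le\frac{C\varepsilon W}{\sqrt{1+v}},\qquad|\Delta_{ij}|\le\frac{C\varepsilon W}{1+v}.
\]
By \eqref{eq:covformula}, $|\Cov_\nu(X_i,X_j)|\le C\varepsilon\Var_\nu(X_i)\,\tau_j/(1+v)$. Since $\sum_j\tau_j\le1+v$, summing over $j$ gives $\I(\nu)\le C\varepsilon$.
\end{proof}

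\begin{proof}[Proof of Item $(iii)$ of Theorem \ref{thm:main}]
Every measure with full support has $\K\ge1$, and the uniform measure has $\I^*=0$. After adjusting $c$, we may therefore assume that $n$ exceeds a universal constant. Let $L$ be the largest integer with $64^L\le n-1$, so that $n-1\ge N^3$. Take $\varepsilon=\delta/C_0$, and let $\mu$ be defined by \eqref{eq:measure}. By Proposition \ref{prop:influence}, $\I^*(\mu)\le\delta$.

Define $f$ on $\N$ by $f(0)=0$ and
\[
f(t-1)-f(t)=\tfrac12\big(\sgn\Phi(t)-\langle\sgn\Phi\rangle\big),\qquad t\ge1 .
\]
The right-hand side is bounded by $1$ and has average zero. So $f$ is $N$-periodic, $|f|\le N$, and $f\circ S$ is $1$-Lipschitz on the cube. Summation by parts, the identity $\langle\Phi\rangle=0$ and Lemma \ref{lem:large} give
\[
\langle f\,\nabla\Phi\rangle=\tfrac12\langle|\Phi|\rangle\ge\varepsilon^2L/32 .
\]
For any $N$-periodic function $H$, expanding in the characters of $\mathbb Z/N\mathbb Z$ shows that
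\[
\big|\E\,H(Z_{n-1})-\langle H\rangle\big|\le N\cos^{n-1}(\pi/N)\,\|H\|_\infty\le Ne^{-N}\|H\|_\infty .
\]
Under $\mu^{n,0}$ and $\mu^{n,1}$, the law of $S$ is that of $Z_{n-1}$ reweighted by $a$ and by $a+\varepsilon\nabla\Phi$ respectively. Both weights are $N$-periodic, have average $1$, and are bounded by $\frac32(7/6)^L\le N$. It follows that
\[
\K(\mu)\ge\int f(S)\,\ud\mu^{n,1}-\int f(S)\,\ud\mu^{n,0}=\varepsilon\langle f\,\nabla\Phi\rangle+O(N^4e^{-N})\ge\frac{\varepsilon^3L}{32}-1,
\]
where the implied constant is universal and $n$ is large enough. As $\K(\mu)\ge1$, we conclude that $\K(\mu)\ge\varepsilon^3L/64\ge c\,\delta^3\ln n$.
\end{proof}

\end{document}
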